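\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hs}{\hat\sigma}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\rp}[1]{\mathbf{#1}}
\newcommand{\rb}[1]{\overline{\mathbf{#1}}}

\title{Three Generations from a Heterotic Flux Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We compute the complete massless spectrum of a class of four-dimensional heterotic flux vacua with $\CN=1$ supersymmetry and chiral matter. The vacua are $\Z_3$ quotients, with isolated fixed points, of non-K\"ahler $T^2$ bundles over $K3$. The spectrum is given in closed form, and at large base volume it receives no $\alpha'$ corrections. One example has gauge group $E_6\times SU(3)\times E_6\times SU(3)$, with three $\rp{27}$'s of the first $E_6$ and no anti-generations. We also construct an exactly solvable asymmetric orbifold with a flat direction along which the same spectrum is obtained independently.
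\end{abstract}

\section{Introduction}

Supersymmetric compactifications of the heterotic string with $H$-flux \cite{SH} involve only Neveu--Schwarz fields, so they can in principle be studied on the worldsheet. The best understood compact examples are non-K\"ahler $T^2$ bundles over $K3$ \cite{DRS,GP,FY}. Flux quantization fixes their fibers at the string scale, and ten-dimensional supergravity is therefore not a reliable guide to their light fields.

Adams and Lapan \cite{AL} addressed this by following the torsion linear sigma models of \cite{AEL} to Landau--Ginzburg points and computing the massless spectrum there. Every spectrum they found is non-chiral. The cause is a free right-moving fermion attached to the fiber, and they left the construction of chiral models as an open problem. Much has since been learned about these vacua, including their spectra at large base volume \cite{MMT}, their supersymmetric indices \cite{IS} and their T-duals \cite{IMMP}. Recently Isra\"el, Melnikov and Proto \cite{IMP} gave a linear model which meets all the geometric conditions, including bundle stability, and connected it to an orbifold of a Gepner model and a circle. The spectra obtained in these works have eight supercharges and are again non-chiral.

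The free fermion can be projected out by a quotient which rotates the fiber. Becker, Tseng and Yau \cite{BTY} introduced such quotients, including one with isolated fixed points, and suggested that their resolutions might carry chiral matter. Isra\"el and Proto \cite{IP} realized $\Z_2$ and $\Z_3$ quotients in linear models. An early index computation with a $U(1)$ bundle appears in \cite{BBDGS}. To our knowledge, however, the massless spectrum of a chiral flux vacuum of this type has not been determined, and no three-generation example has been given.

In this paper we do both, for $\Z_3$ quotients with isolated fixed points. We leave the singularities unresolved and treat the fiber as an exact Narain CFT. The untwisted states are then a projection of an $\CN=2$ spectrum, and the twisted states are protected by their R-charges. The result is a formula for the whole massless spectrum, singlets included, given in section \ref{sec:result}. It applies with abelian and non-abelian gauge bundles and with a discrete Wilson line. In our main example there are three generations of $E_6$, one at each fixed point of the base.

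The general computation makes one assumption, which is standard \cite{MMT,IMMP}. We assume that the $\CN=2$ background defines an SCFT when the $K3$ is large, and that the large volume limit is governed by the eight-dimensional theory on the fiber. For the examples we also give a free-field construction which does not use this assumption. All spectra are computed at string tree level.

Section 2 reviews the $\CN=2$ vacua and sets up the quotient. Section 3 derives the consistency conditions and the spectrum. Section 4 contains the examples and the solvable model, and section 5 lists some open problems. Two appendices supply the lattice and geometric details.

\section{Flux Vacua and their $\Z_3$ Quotients: Review}

We follow \cite{IMMP} in viewing a flux vacuum as a compactification of the eight-dimensional heterotic string on a $K3$ surface $S$. We set $\alpha'=1$, $\zeta=e^{2\pi i/3}$ and $\Lambda=E_8\oplus E_8$.

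\subsection{The Narain Fiber}

The fiber is the torus with lattice basis $e_1=R$, $e_2=R\zeta$ and dual basis $e^{*I}$. It carries a constant $B$-field and the same Wilson line $a$ on both cycles, where
\begin{equation}\label{wilson}
3a\in\Lambda\,,\qquad 3a^2\in2\Z\,.
\end{equation}
We write the winding numbers as $w=w^1+\zeta w^2$ and set $\epsilon(w)=w^1+w^2$. The Narain lattice $\Gamma$ consists of the vectors $p=(p_L,P;p_R)$ with
\begin{equation}\label{narain}
\begin{gathered}
p_{L,R}=\tfrac{1}{\sqrt2}\big(\tilde n_Ie^{*I}\pm w^Ie_I\big)\,,\qquad P=Q+\epsilon(w)a\,,\\
\tilde n_I=n_I-B_{IJ}w^J-a\cdot Q-\tfrac12a^2\epsilon(w)\,,
\end{gathered}
\end{equation}
where $n_I,w^I\in\Z$ and $Q\in\Lambda$. It is even for the norm $p^2=p_L^2+P^2-p_R^2$. If $p_R=0$, then $p_L^2=2R^2|w|^2$.

The left-moving currents form a Lie algebra $\fg$ of rank 18, whose roots are the vectors with $p_R=0$ and $p^2=2$. For $s\in\Gamma\otimes\R$, let $\tau_s$ be the symmetry under which a field of charge $p$ has eigenvalue $e^{2\pi is\cdot p}$. Let $g$ rotate $p_L$ and $p_R$ by $\zeta$ and fix $P$. It preserves $\Gamma$ (appendix \ref{app:lattice}). We denote by $\hat g$ its standard lift to the CFT, which has order three and fixes the vertex operators of $g$-invariant vectors.

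\subsection{Fibering over $K3$}

Let $S$ have K\"ahler class $J$ and holomorphic two-form $\Omega$. A background with $\CN=2$ supersymmetry is an anti-self-dual connection on $S$ for the left-moving symmetries of the fiber. Its abelian part has a first Chern class
\begin{equation}\label{flux}
v\in H^2(S,\Z)\otimes\Gamma\,,\qquad v_R=0\,,\qquad J\cdot v=\Omega\cdot v=0\,.
\end{equation}
The winding component $\omega$ of $v$ is the Chern class of a torus bundle $X\to S$. The momentum component encodes the $H$-flux, and the $P$ component is an abelian gauge flux. We take $\omega\neq0$, so that $X$ admits no K\"ahler metric \cite{GP}. We also allow a connection of instanton number $k$ whose holonomy is a semisimple subgroup of $E_8\times E_8$ commuting with $a$ and $v$. The Bianchi identity reads
\begin{equation}\label{bianchi}
k-\tfrac12\,v\cdot v=24\,.
\end{equation}

The massless spectrum follows by reduction from eight dimensions \cite{GSW,MMT}. Let $\fg_S$ be the holomorphic bundle on $S$ with fiber $\fg$. The eight-dimensional vector multiplets give vector multiplets in $H^0(S,\fg_S)$ and half-hypermultiplets in $H^1(S,\fg_S)$. The metric and $B$-field of $S$ give half-hypermultiplets in $H^{1,1}(S)\oplus H^1(S,T_S)$. Contraction with $\Omega$ identifies the second summand with $H^{1,1}(S)\otimes\Omega^{-1}$.

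A gauge transformation with parameter $\phi\in H^0(S,\fg_S)$ shifts the $B$-field by the class $\langle\phi,v\rangle$. If this class is non-zero, the vector multiplet eats a hypermultiplet and becomes massive. Let $\fg_2$ be the kernel of $\phi\mapsto\langle\phi,v\rangle$, and let $W\subset H^{1,1}(S)$ be its image, which is spanned by the classes $v\cdot p$. Apart from supergravity and the dilaton multiplet, the massless fields are
\begin{equation}\label{N2}
\text{vectors: }\ \fg_2\,,\qquad\quad
\text{half-hypers: }\ H^1(S,\fg_S)\oplus W^\perp\oplus\big(W^\perp\otimes\Omega^{-1}\big)\,,
\end{equation}
where $W^\perp$ is the orthogonal complement of $W$ in $H^{1,1}(S)$.

\subsection{The Order-Three Symmetry}\label{sec:sigma}

Let $\sigma$ be an automorphism of $S$ of order three which preserves $J$, satisfies $\sigma^*\Omega=\zeta^2\Omega$, and has only isolated fixed points. Such automorphisms were classified in \cite{AS}. All eigenvalues below refer to the action by pullback.

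At a fixed point $x$, neither eigenvalue of $d\sigma$ is 1 and their product is $\zeta^2$, so both equal $\zeta$. For an equivariant holomorphic bundle $\CW$, the holomorphic Lefschetz formula \cite{AB} gives
\begin{equation}\label{lef}
\sum_q(-1)^q\,\mathrm{tr}\,\sigma^*\big|_{H^q(S,\CW)}
=\sum_x\frac{\mathrm{tr}\,\sigma^*|_{\CW_x}}{(1-\zeta)^2}
=-\frac{\zeta^2}{3}\sum_x\mathrm{tr}\,\sigma^*\big|_{\CW_x}\,.
\end{equation}
For the trivial bundle the left side is $1+\zeta=-\zeta^2$, so there are exactly three fixed points. The topological Lefschetz formula then gives trace 1 on $H^2(S)$. Hence the eigenvalues $(1,\zeta,\zeta^2)$ occur on $H^2(S)$ with multiplicities $(8,7,7)$, and on $H^{1,1}(S)$ with multiplicities $(8,6,6)$.

We quotient by a symmetry $\hs$ of the background which has order three and covers $\sigma$. On the fibers it acts as $\hat g$, composed with shifts $\tau_s$ along the torus directions and with gauge transformations commuting with $a$ and $v$. The $(1,0)$-form along the fiber has eigenvalue $\zeta$. The holomorphic three-form of $X$ is therefore invariant, and $\CN=1$ supersymmetry survives.

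Invariance of $v$ means that $\sigma^*\omega=\zeta\omega$ and that the abelian gauge flux is $\sigma$-invariant. Let $r$ be the number of independent classes in that gauge flux. The eigenvalue multiplicities are then
\begin{equation}\label{Wmult}
W:\ (r,1,1)\,,\qquad W^\perp:\ (8-r,5,5)\,.
\end{equation}
Since $1-g$ is invertible on the torus directions, shifts along them can be conjugated away at a fixed point. There $\hs$ is conjugate to $\hat g\,\tau_{V_x}$ for a gauge shift $V_x\in\Lambda\otimes\R$, and $\hs^3=1$ requires
\begin{equation}\label{order}
3V_x\in\Lambda\,,\qquad 3V_x\cdot a\in\Z\,.
\end{equation}
The fiber over $x$ contains three fixed points, with local gauge shifts $V_x+fa$ for $f=0,1,2$. Thus $X/\Z_3$ has nine singular points.

This action cannot be kept geometric in a T-duality frame where the torus bundle is trivial. Such a frame would be a null plane $F\subset\Gamma$ with $gF=F$ and $v\cdot F=0$. The $g$-invariant directions are positive definite, so $gF=F$ forces $P=0$ on $F$. Then $v\cdot F=0$ forces $p_L=0$ on $F$, and $F$ cannot be null.

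\section{Computing the Low-Energy Spectrum}

Gauge bosons correspond to left-moving currents. Massless chiral multiplets correspond to right-chiral primaries with weights $(1,\frac12)$ and R-charge 1. We first determine when the quotient is consistent, and then count these operators sector by sector.

\subsection{Canceling the Anomaly}\label{sec:anomaly}

Let a finite group $G$ act on a closed, connected, oriented four-manifold $Y$, preserving its orientation. Suppose that the set $\Sigma$ of points with non-trivial stabilizer is finite, and that the stabilizers are cyclic. We use the standard description of the worldsheet anomaly as a class $\mathcal A\in H^4_G(Y,\Z)$ \cite{anom}. Its image in $H^4(Y,\Z)$ is the Bianchi class. Its restriction to a point of $\Sigma$ vanishes exactly when the twisted sectors at that point are level matched.

These two conditions are also sufficient. If $\mathcal A$ restricts to zero on $\Sigma$, it comes from the relative group
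\begin{equation}
H^4_G(Y,\Sigma;\Z)=H^4(Y/G,\Sigma/G;\Z)=\Z\,,
\end{equation}
where the first equality holds because $G$ acts freely away from $\Sigma$. The generator of this group maps to $|G|$ times the generator of $H^4(Y,\Z)$. Hence $\mathcal A=0$ as soon as the Bianchi class vanishes as well. In our applications $H^3(Y,\R)^G=0$, so there is no further obstruction from the connections. In particular, a flat background can be made consistent with a flat $B$-field and constant phases.

For $Y=S$, the weights (\ref{twistwt}) below show that level matching at $x$ means $3P^2\in2\Z$ for all $P\in\Lambda+V_x+fa$. Given (\ref{wilson}) and (\ref{order}), the quotient is therefore consistent exactly when (\ref{bianchi}) holds and
\begin{equation}\label{level}
3V_x^2\in2\Z\qquad\text{at each of the three fixed points.}
\end{equation}

\subsection{Untwisted Sector}

The untwisted sector is the $\hs$-invariant part of (\ref{N2}). The graviphoton, the vector partner of the dilaton and the second gravitino are projected out. The dilaton chiral multiplet remains.

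An $\CN=2$ vector multiplet consists of a current $\mathcal J\in\fg_2$ and the chiral primary $\mathcal J\bar\psi$. Here $\bar\psi$ is the free right-moving fermion of the fiber, which transforms like a $(0,1)$-form and has eigenvalue $\zeta^{-1}$. Invariant currents therefore give gauge bosons, while currents of eigenvalue $\zeta$ give chiral multiplets. The half-hypermultiplets contribute the invariant part of $H^1(S,\fg_S)$. By (\ref{Wmult}), they also contribute $8-r$ neutral fields from $W^\perp$ and five from $W^\perp\otimes\Omega^{-1}$.

To count these states, let $\CW_\lambda\subset\fg_S$ be the subbundle of weight $\lambda$ under a maximal torus of the four-dimensional gauge group. Let $m_x(\lambda)$ be the multiplicity of the eigenvalue $\zeta$ in its fiber at $x$. Averaging (\ref{lef}) over $\Z_3$, an eigenvector at $x$ contributes $-\frac29$ to the invariant index if its eigenvalue is $\zeta$, and $\frac19$ otherwise. Hence
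\begin{equation}\label{invindex}
\sum_q(-1)^q\dim H^q(S,\CW_\lambda)^{\hs}
=\frac13\chi(\CW_\lambda)-\frac19\sum_x\big(3m_x(\lambda)-\rk\CW_\lambda\big)\,,
\end{equation}
where $\chi(\CW)=2\,\rk\CW+\int_Sch_2(\CW)$.

Since the connection is anti-self-dual, holomorphic sections are parallel, and Serre duality gives $H^2=H^0\otimes\overline\Omega$. The invariant part of $H^2$ is thus the $\zeta^{-1}$ eigenspace of $H^0$. Solving (\ref{invindex}) for the invariant part of $H^1$ and adding the $\zeta$ eigenspace of $H^0$, we obtain
\begin{equation}\label{nlambda}
n_\lambda=h^0(S,\CW_\lambda)-\frac13\chi(\CW_\lambda)+\frac19\sum_x\big(3m_x(\lambda)-\rk\CW_\lambda\big)\,.
\end{equation}
For $\lambda\neq0$ this is the number of untwisted chiral multiplets of weight $\lambda$. For $\lambda=0$ it includes one state which is massive, because $H^0(S,\fg_S)/\fg_2\cong W$ contains one vector of eigenvalue $\zeta$. That state is the K\"ahler modulus of the fiber. Removing it and adding the $13-r$ moduli of the base leaves $n_0+12-r$ states of weight zero.

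\subsection{Twisted Sectors}

As the volume of $S$ grows, twisted strings localize at the fixed points, and the curvature and flux go to zero in string units. Near $x$ the theory becomes the product of $\C^2$ and the Narain CFT, divided by $\Z_3$. The fiber remains of string size and is treated exactly. This local problem is the familiar one of the $T^6/\Z_3$ orbifold \cite{DHVW,INQ}.

All three complex right-moving bosons and fermions are twisted. There are no right-moving momenta and no fermion zero modes. In one of the two twisted sectors, the only right-chiral primary is the bosonic twist field times $e^{i(H_1+H_2+H_3)/3}$, where the $H_i$ bosonize the fermions and $\bar\psi=e^{iH_3}$. It has weight $\frac13+\frac16=\frac12$ and R-charge 1. In the other sector the only right-chiral primary has R-charge 2, and that sector supplies the antiparticles. Neither sector contains a gauge boson.

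Around the first twist field, $\bar\psi$ has monodromy $\zeta^{-1}$, equal to its $\hs$ eigenvalue. A gauge current of charge $P'$ must likewise have monodromy $e^{2\pi iV_x\cdot P'}$. This fixes the sign of the shift. The left-moving states have weights
\begin{equation}\label{twistwt}
\tfrac13+\tfrac12P^2+N\,,\qquad P\in\Lambda+V_x+fa\,,\qquad N\in\tfrac13\Z_{\geq0}\,.
\end{equation}
There are three oscillators at level $\frac13$ and three at level $\frac23$. The levels $N=0,\frac13,\frac23$ therefore contain $1$, $3$ and $6+3=9$ states. On its own twisted sector the orbifold projection only imposes level matching, so every state of left-moving weight 1 survives. A fixed point with local shift $V$ thus supports the chiral multiplets
\begin{equation}\label{T}
T(V)=\big\{P^2=\tfrac43\big\}+3\,\big\{P^2=\tfrac23\big\}+9\,\big\{P^2=0\big\}\,,\qquad P\in\Lambda+V\,.
\end{equation}

\subsection{Absence of Corrections}\label{sec:exact}

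We must check that these states remain massless at finite volume. The untwisted sector is a projection of the spectrum of the $\CN=2$ SCFT. In that theory, with the vector multiplet scalars held fixed, massless states are lost only through the Higgs mechanism. The currents in $\fg_2$ generate non-anomalous symmetries of the sigma model, so no Higgsing occurs beyond that already included in (\ref{N2}).

In a twisted sector the limiting spectrum is discrete, so massive states remain massive when the volume is large enough. A right-chiral primary can be lifted only by pairing with another whose R-charge differs by one. The supercharge preserves the twisted sector, and within each twisted sector all right-chiral primaries have the same R-charge. No pairing is possible. In spacetime terms, every twisted chiral multiplet has charge 1 under the quantum $\Z_3$ symmetry of the orbifold, which forbids a mass term. This argument applies to worldsheet instantons as well as to perturbative corrections.

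\subsection{The Spectrum and the Number of Generations}\label{sec:result}

We can now state the general result. Consider a background and a symmetry $\hs$ as in section 2, satisfying (\ref{bianchi}) and (\ref{level}). At all sufficiently large base volumes, the massless spectrum of the quotient is, exactly in $\alpha'$,
\begin{equation}\label{main}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|l|}\hline
\text{Universal}&\CN=1\text{ supergravity and the dilaton multiplet}\\ \hline
\text{Vector multiplets}&\text{the $\hs$-invariant subalgebra of }\fg_2\\ \hline
\text{Untwisted chirals}&n_\lambda+(12-r)\,\delta_{\lambda,0}\text{ of each weight }\lambda\\ \hline
\text{Twisted chirals}&\sum_x\sum_{f=0}^2T(V_x+fa)\\ \hline
\end{array}
\end{equation}
with $n_\lambda$ given by (\ref{nlambda}) and $T$ by (\ref{T}).

The net chiral spectrum depends only on the nine local shifts. Let $U(V)$ be the set of roots $P$ of $\Lambda$ with $V\cdot P\in\frac13+\Z$. The charged spectrum of the ordinary $T^6/\Z_3$ orbifold with shift $V$ is $Z(V)=3U(V)+27T(V)$ \cite{DHVW}. Write $\simeq$ for equality up to conjugate pairs of weights and neutral states. Then
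\begin{equation}\label{net}
\text{chiral multiplets}\ \simeq\ \frac1{27}\sum_x\sum_{f=0}^2Z(V_x+fa)\,.
\end{equation}

The twisted terms agree by (\ref{main}). For the untwisted terms, $\CW_\lambda$ and $\CW_{-\lambda}$ are dual and have the same $h^0$, $\chi$ and rank, so
\begin{equation}\label{diff}
n_\lambda-n_{-\lambda}=\frac13\sum_x\big(m_x(\lambda)-m_x(-\lambda)\big)\,.
\end{equation}
Roots of $\fg$ with non-zero winding form $g$-orbits of length three. Each orbit contributes one to $m_x(\lambda)$ and cancels against the opposite orbit. The other roots of $\fg$ are the roots $P$ of $\Lambda$ with $a\cdot P\in\Z$. Such a root lies in all three sets $U(V_x+fa)$ if $V_x\cdot P\in\frac13+\Z$, and in none otherwise. It therefore has the same coefficient in (\ref{net}) as in (\ref{diff}). Finally, a root with $a\cdot P\notin\Z$ lies in exactly one of the three sets, and so does its negative. This establishes (\ref{net}).

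The formula extends to flux vacua the localization of anomalies found for toroidal orbifolds in \cite{GGNOW}. It shows that the non-abelian gauge anomalies of (\ref{main}) cancel, since they cancel in each $Z(V)$.

As a check, (\ref{nlambda}) and (\ref{T}) can be applied without flux to the standard embedding on $(S\times T^2)/\Z_3$. The $\rp{27}$'s come from $\CW=T_S^*\oplus\mathcal O$, which has $h^0=1$, $\chi=-18$ and $m_x=3$. The dual bundle has $m_x=0$. This gives nine untwisted $\rp{27}$'s and six $\rb{27}$'s, and there are nine twisted $\rp{27}$'s. The totals match the Hodge numbers $h^{1,1}=8+1+9$ and $h^{2,1}=6$ of the Calabi--Yau resolution.

\section{Examples}

We now construct a torus bundle which saturates the Bianchi identity by itself, so that the gauge bundle can be flat. Two choices of gauge shift and Wilson line on it give three generations. We then recover these spectra from a solvable CFT.

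\subsection{A Torus Bundle over a Kummer Surface}\label{sec:geom}

Let $T^4=\C^2/\Z[\zeta]^2$ and $u=1/(1-\zeta)$, and consider the commuting automorphisms
\begin{equation}\label{hsigma}
h(z_1,z_2)=(\zeta z_1,\zeta^{-1}z_2)\,,\qquad\sigma(z_1,z_2)=(\zeta z_1+u,\zeta z_2+u)\,.
\end{equation}
We take $S$ to be the minimal resolution of $T^4/\langle h\rangle$. It has two exceptional curves $E_j,E_j'$ over each of the nine points $(j_1u,j_2u)$, where $j\in\Z_3^2$. For $c\in\Z_3$, define
\begin{equation}
D_c=\frac13\sum_{j:\,j_1=c}(E_j-E_j')\,,\qquad D_c\cdot D_{c'}=-2\,\delta_{cc'}\,.
\end{equation}
Appendix \ref{app:kummer} shows that $\sigma$ acts on $S$ as in section \ref{sec:sigma}, that it sends $D_c$ to $D_{c+1}$, and that the differences $D_c-D_{c'}$ are integral classes. We choose any large $\sigma$-invariant K\"ahler class $J$.

For the fiber we take $R^2=\frac43$, $B=0$, and any Wilson line satisfying (\ref{wilson}). The vector $\kappa_0\in\Gamma$ with $w=1-\zeta$, $n=(2,-2)$ and $Q=0$ has $p_R=P=0$ and $\kappa_0^2=8$. Its images $\kappa_c=g^c\kappa_0$ sum to zero. The flux is
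\begin{equation}\label{vex}
v=\sum_cD_c\otimes\kappa_c=(D_0-D_2)\otimes\kappa_0+(D_1-D_2)\otimes\kappa_1\,.
\end{equation}
It is integral and of type $(1,1)$. It is orthogonal to $J$ because $J\cdot D_c$ is independent of $c$. Moreover,
\begin{equation}
-\tfrac12\,v\cdot v=-\tfrac12\cdot3\cdot(-2)\cdot8=24\,,\qquad
\omega=(1-\zeta)\big(D_0+\zeta D_1+\zeta^2D_2\big)\neq0\,.
\end{equation}
The Bianchi identity thus holds with $k=r=0$. Since $\omega$ is divisible by $1-\zeta$, the Wilson line is a flat connection on $X$.

The class $v$ is invariant under the combined action of $\sigma$ and $g$. As $S$ is simply connected, $v$ determines the anti-self-dual connection up to gauge equivalence, so this action lifts to the background. The cube of the lift is a constant shift, which we may evaluate at a fixed point. There the lift has the form $\tau_s\hat g$ with $s$ along the torus, and its cube is $\tau_{(1+g+g^2)s}=1$. Composing with a constant gauge shift $\tau_V$ that obeys (\ref{order}) and (\ref{level}), we obtain a consistent quotient with $V_x=V$ at all three fixed points.

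A vector with $p_R=0$ and $w\neq0$ has $p_L^2\geq\frac83$, so $\fg$ has no winding roots. The bundle $\fg_S$ is trivial and $H^1(S,\fg_S)=0$. The gauge group is the commutant of $e^{2\pi iV}$ and $e^{2\pi ia}$ in $E_8\times E_8$. Besides the dilaton, (\ref{main}) gives the chiral multiplets
\begin{equation}\label{flat}
13\text{ singlets}\ +\ \big\{P\in U(V):\ a\cdot P\in\Z\big\}\ +\ 3\sum_{f=0}^2T(V+fa)\,.
\end{equation}

\subsection{Three Generations of $E_6$}

Decompose each $E_8$ under $E_6\times SU(3)$. Let $\mu$ and $\mu'$ be weights of the $\rb3$ in the first and second $SU(3)$, and choose
\begin{equation}
V=(\mu;0)\,,\qquad a=(\mu;\mu')\,.
\end{equation}
Then $3V^2=2$, $3a^2=4$ and $3V\cdot a=2$, so all the conditions hold. The gauge group is $E_6\times SU(3)\times E_6'\times SU(3)'$, and the full set of chiral multiplets besides the dilaton is
\begin{equation}\label{E6}
\renewcommand{\arraystretch}{1.25}
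\begin{array}{|c||c|c|}\hline
\mathit{Sector}&\mathit{Degeneracy}&E_6\times SU(3)\times E_6'\times SU(3)'\\ \hline\hline
\text{untwisted}&13&(\rp1,\rp1;\rp1,\rp1)\\ \hline
f=0&3&(\rp{27},\rp1;\rp1,\rp1)\\
&9&(\rp1,\rb3;\rp1,\rp1)\\ \hline
f=1&3&(\rp1,\rp3;\rp1,\rb3)\\ \hline
f=2&3&(\rp1,\rp1;\rb{27},\rp1)\\
&9&(\rp1,\rp1;\rp1,\rp3)\\ \hline
\end{array}
\end{equation}

To derive this, note that both shifts are central in the two $SU(3)$'s. The roots with $a\cdot P\in\Z$ are those of the gauge group. They also have $V\cdot P\in\Z$, so there is no untwisted charged matter. Modulo $\Lambda$, the three local shifts are $(\mu;0)$, $(-\mu;\mu')$ and $(0;-\mu')$. The vectors of $E_8+\mu$ with norm at most $\frac43$ form a $(\rp1,\rb3)$ of norm $\frac23$ and a $(\rp{27},\rp1)$ of norm $\frac43$. Those of $E_8-\mu$ form the conjugate representations. Substituting in (\ref{T}) and (\ref{flat}) gives the table.

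The first $E_6$ has exactly three generations and no anti-generations, with one generation at each fixed point of $\sigma$. The cubic anomaly of each $SU(3)$ is $9-9=0$. The gauge group is semisimple, so no Fayet--Iliopoulos term can shift the vacuum at one loop.

\subsection{Three Generations of $SU(3)^3$}

A different Wilson line breaks $E_6$ to the trinification group. Decompose the first $E_8$ under $SU(3)_C\times SU(3)_L\times SU(3)_R\times SU(3)_F$. Label the classes of $\rp1,\rp3,\rb3$ in each weight lattice by $0,+,-$. The $E_8$ lattice is then the union of the classes generated by $(+,+,+,0)$ and $(0,+,-,+)$. Its classes with last entry $+$ are
\begin{equation}\label{code}
(0,+,-,+)\,,\qquad(+,-,0,+)\,,\qquad(-,0,+,+)\,.
\end{equation}
Take $V=(\mu_F;0)$ and $a=(\nu_C;\mu')$, where $\mu_F$ is a weight of $\rb3_F$ and $\nu_C$ is a weight of $\rp3_C$. Then $3V^2=2$, $3a^2=4$ and $V\cdot a=0$. The gauge group is $SU(3)^4\times SU(3)'\times E_6'$. Nothing is charged under $E_6'$, and besides the dilaton and the 13 singlets we find
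\begin{equation}\label{trin}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||c|c|}\hline
\mathit{Sector}&\mathit{Degeneracy}&SU(3)_C\times SU(3)_L\times SU(3)_R\times SU(3)_F\times SU(3)'\\ \hline\hline
\text{untwisted}&1&(\rp1,\rp3,\rb3,\rp3;\rp1)\\ \hline
f=0&3&(\rp3,\rb3,\rp1,\rp1;\rp1)+(\rb3,\rp1,\rp3,\rp1;\rp1)+(\rp1,\rp3,\rb3,\rp1;\rp1)\\
&9&(\rp1,\rp1,\rp1,\rb3;\rp1)\\ \hline
f=1&3&(\rp1,\rp1,\rp3,\rp1;\rb3)\\ \hline
f=2&3&(\rp1,\rb3,\rp1,\rp1;\rp3)\\ \hline
\end{array}
\end{equation}

The untwisted entry comes from the only class in (\ref{code}) with trivial color. The sector $f=0$ is the same as in (\ref{E6}). For $f=1,2$, the shifts in the first $E_8$ lie in the classes $(+,0,0,-)$ and $(-,0,0,-)$. By (\ref{code}) these are equivalent to $(0,0,+,0)$ and $(0,-,0,0)$, which gives the last two rows. All five cubic anomalies vanish.

Now restrict to the product of $SU(3)_C$, $SU(3)_L$ and the diagonal subgroup of $SU(3)_R\times SU(3)'$. Up to singlets, the spectrum becomes
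\begin{equation}
3\big[(\rp3,\rb3,\rp1)+(\rb3,\rp1,\rp3)+(\rp1,\rp3,\rb3)\big]
+3\big[(\rp1,\rp3,\rb3)+(\rp1,\rb3,\rp3)\big]+3\,(\rp1,\rp1,\rp8)\,.
\end{equation}
Under the usual $SU(3)\times SU(2)\times U(1)$ inside this group, there are three Standard Model families and no chiral exotics. We have not studied the dynamics of breaking to that subgroup.

\subsection{An Exactly Solvable Point}\label{sec:solvable}

If the exceptional curves are contracted, the flux (\ref{vex}) becomes a flat connection on $T^4/\langle h\rangle$. This suggests a free-field model, which we now construct directly. We will find the spectrum (\ref{flat}) with two extra singlets, which become massive along a flat direction.

\subsubsection{The Orbifold}

Consider the space group generated by the maps (\ref{hsigma}) on $\C^2$ and the translations $t_\ell$, with $\ell\in\Z[\zeta]^2$. Its defining relations are $h^3=\sigma^3=1$, the linear action of $h$ and $\sigma$ on the commuting translations, and $\sigma h\sigma^{-1}=t_{(1,-\zeta^2)}\,h$. Let it act on the Narain CFT of section \ref{sec:geom} by
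\begin{equation}\label{hom}
h\mapsto\tau_{\kappa_0/3}\,,\qquad t_\ell\mapsto\tau_{\epsilon(\ell_1)(\kappa_1-\kappa_0)/3}\,,\qquad\sigma\mapsto\hat g\,\tau_V\,.
\end{equation}
The relations are respected, because $\epsilon(\zeta\ell_1)\equiv\epsilon(\ell_1)$ mod 3, $g\kappa_0=\kappa_1$, and $(\kappa_1-\kappa_0)/3$ is $g$-invariant modulo $\Gamma$. Dividing by the translations gives a Narain compactification on $T^6$. The remaining quotient is an asymmetric orbifold \cite{NSV} by $G=\Z_3\times\Z_3$.

The only points of $T^4$ with non-trivial stabilizer are the fixed points of $\sigma$ and of $h$. At the former, level matching is (\ref{level}). The stabilizer of the point $(j_1u,j_2u)$ is generated by $t_\ell h$ with $\ell_1=j_1$. It acts on the fiber by the shift
\begin{equation}
s_j=\kappa_{j_1}/3\,,\qquad s_j^2=\tfrac89\,.
\end{equation}
Since $\frac29+\frac12s_j^2\in\frac13\Z$, these sectors are also level matched. The Bianchi class vanishes because all connections are flat. By section \ref{sec:anomaly}, there is a flat $B$-field on $T^4$ and a choice of phases for which the orbifold is modular invariant.

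We take $T^4$ large, so that elements without fixed points give only massive strings. The $B$-field and phases then do not affect the counting below, since all stabilizers are cyclic.

\subsubsection{The Massless States}

First divide by $h$ alone, which leaves $\CN=2$ supersymmetry. The whole of $\fg$ survives, including the $U(1)^2$ of the fiber. The untwisted hypermultiplets contain the four chiral primaries
\begin{equation}\label{untw}
\partial z_1\,\bar\psi_1\,,\qquad\partial z_2\,\bar\psi_2\,,\qquad\partial\bar z_1\,\bar\psi_2\,,\qquad\partial\bar z_2\,\bar\psi_1\,.
\end{equation}
A massless state twisted by $h$ at the point $j$ has momentum $p=\gamma+s_j$ with $\gamma\in\Gamma$, and satisfies
\begin{equation}
\gamma_R=0\,,\qquad\tfrac29+\tfrac12p^2+N=1\,.
\end{equation}
In particular $p^2\leq\frac{14}9$.

If $\gamma$ has winding $w$, then $p_L^2=\frac83\big|w+\frac13(1-\zeta)\zeta^{j_1}\big|^2$. This equals $\frac89$ for $w=0$ and for two values with $|w|=1$. For all other $w$ it is at least $\frac{32}9$. When $|w|=1$, evenness of $\gamma^2=\frac83+P^2$ forces $P^2\geq\frac43$, so the state is massive. When $w=0$ we have $P\in\Lambda$, and only $P=0$ is allowed.

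Hence $\gamma=0$ and $N=\frac13$, and there are two oscillators at this level. Each of the nine points supports two hypermultiplets, neutral under $E_8\times E_8$. In $\CN=1$ language these are a pair of chiral fields $q_j$ of $U(1)^2$ charge $s_j$, and a pair $\tilde q_j$ of charge $-s_j$.

Now divide by $\sigma$. Its nine fixed points on $T^4$ form three $h$-orbits, and at each of them the twist is conjugate to $\hat g\tau_V$. The $\sigma$-twisted matter is therefore $3\sum_fT(V+fa)$. The gauge group and the untwisted charged matter are also those of section \ref{sec:geom}, and the fiber $U(1)^2$ is projected out.

It remains to count singlets. The first two operators in (\ref{untw}) are invariant. The 36 fields $q_j,\tilde q_j$ are permuted freely and leave 12 invariants. One scalar from the $U(1)^2$ vector multiplets, the K\"ahler modulus of the fiber, also survives. The total is 15.

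\subsubsection{The Flat Direction}

In the $\CN=2$ theory the conditions for a flat direction of the twisted fields are
\begin{equation}
\sum_js_j\big(|q_j|^2-|\tilde q_j|^2\big)=0\,,\qquad\sum_js_j\,q_j\cdot\tilde q_j=0\,.
\end{equation}
At one point in each $\sigma$-orbit choose small non-zero $q_j,\tilde q_j$ with $q_j\cdot\tilde q_j=0$, and extend them $\sigma$-invariantly. Both equations hold, because the $s_j$ sum to zero over each orbit. Extended supersymmetry allows no further obstruction on a Higgs branch. We obtain a family of SCFTs with the symmetry $\sigma$, in which $U(1)^2$ is completely Higgsed. The $\CN=2$ theory retains $2+18-2=18$ hypermultiplets, in agreement with (\ref{N2}).

The two Goldstone multiplets transform like the broken currents, so neither is $\sigma$-invariant. The two vector multiplet scalars pair up with two hypermultiplet fields, and exactly one of these pairs is invariant. The quotient therefore retains $15-2=13$ singlets. The $\sigma$-twisted states are protected as in section \ref{sec:exact}. We have recovered (\ref{flat}), and with it (\ref{E6}) and (\ref{trin}), without using the large volume sigma model.

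The flux can also be read off from this construction. In heterotic orbifold resolutions, the abelian flux on an exceptional curve is the left-moving momentum of the field which blows it up \cite{blowup}. Applied to $q_j$ and $\tilde q_j$, this rule gives $\sum_j(E_j-E_j')\otimes s_j$, which is precisely (\ref{vex}). Together with the matching spectra, this is strong evidence that the flat direction extends to the smooth geometry of section \ref{sec:geom}. We have not proved that it does, and neither computation relies on it.

\section{Conclusion and Outlook}

We have determined the massless spectrum of $\Z_3$ quotients of heterotic flux vacua with isolated fixed points. Rotating the fiber removes the free fermion which made the models of \cite{AL} non-chiral. Because the fixed points are isolated, the twisted states cannot pair up, and the answer is exact in $\alpha'$. The same torus bundle supports three generations of $E_6$ and three generations of $SU(3)^3$.

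Several questions remain. The general formula allows gauge instantons, which can reduce the rank of the gauge group and make the shifts $V_x$ differ from point to point. These may give more realistic models. Quotients with fixed curves have twisted states of different R-charges in one sector, so their vector-like spectrum will need a finer analysis. It would also be useful to find a linear model, along the lines of \cite{IP,IMP}, which interpolates between the solvable point and the smooth geometry.

\appendix

\section{Invariance of the Narain Lattice}\label{app:lattice}

The term $B_{IJ}w^J$ in (\ref{narain}) is covariant under rotations. The rest of $\tilde n$ ranges over the coset $\Z^2-\beta\,(1,1)$, where
\begin{equation}
\beta=a\cdot Q+\tfrac12a^2\epsilon(w)\in\tfrac13\Z
\end{equation}
by (\ref{wilson}). Under $w\to\zeta w$, the integer $\epsilon(w)$ changes by $-3m$ with $m=w^2\in\Z$, the second winding number. In particular the covector $\frac13(1,1)$ is invariant modulo $\Z^2$, so the rotation preserves this coset. To keep $P$ fixed we send $Q\to Q+3ma$, which lies in $\Lambda$. This changes $\beta$ by $\frac32ma^2\in\Z$. The rotated vector therefore lies in $\Gamma$.

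\section{The Kummer Surface}\label{app:kummer}

Since $\zeta u\equiv u$ modulo $\Z[\zeta]$, the maps (\ref{hsigma}) commute on $T^4$, and both have order three. The element $h\sigma$ translates $z_2$ by $u$, and $h^2\sigma$ translates $z_1$ by $u$. Both therefore act freely. It follows that the nine fixed points of $\sigma$ are permuted freely by $h$, and that their three images are the only fixed points of $\sigma$ on $T^4/\langle h\rangle$.

The nine $A_2$ singularities are permuted freely by $j\to j+(1,1)$. Thus $\sigma$ lifts to $S$ with exactly three fixed points, and $\sigma^*\Omega=\zeta^2\Omega$. We label $E_j$ and $E_j'$ by the two eigendirections of $h$. Since $d\sigma$ is a scalar, it preserves this labeling and sends $D_c$ to $D_{c+1}$. The intersection numbers $E_j^2=E_j'^2=-2$ and $E_j\cdot E_j'=1$ give $D_c^2=-2$.

For integrality, take the character of the group generated by $h$ and the translations which sends $h\mapsto\zeta^\alpha$ and $t_\ell\mapsto\zeta^{\alpha'\epsilon(\ell_1)}$. It defines a flat line bundle away from the exceptional curves, with monodromy $\zeta^{\alpha+\alpha'j_1}$ at the point $j$. Extend this bundle over $S$. Its cube is trivial away from the exceptional curves, so its first Chern class is a rational combination of those curves.

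The monodromy determines the class of this combination in each discriminant group $A_2^*/A_2\cong\Z_3$, which is generated by $\frac13(E_j-E_j')$. Up to an overall sign and integer combinations of exceptional curves, the Chern class is therefore $\sum_c(\alpha+\alpha'c)D_c$. The choices $(\alpha,\alpha')=(1,-1)$ and $(0,1)$ show that $D_0-D_2$ and $D_1-D_2$ are integral.

\begin{thebibliography}{99}\small
\bibitem{SH} A.~Strominger, Nucl.\ Phys.\ B274 (1986) 253; C.~M.~Hull, Phys.\ Lett.\ B178 (1986) 357.
\bibitem{DRS} K.~Dasgupta, G.~Rajesh and S.~Sethi, hep-th/9908088.
\bibitem{GP} E.~Goldstein and S.~Prokushkin, hep-th/0212307.
\bibitem{FY} J.-X.~Fu and S.-T.~Yau, hep-th/0604063; K.~Becker, M.~Becker, J.-X.~Fu, L.-S.~Tseng and S.-T.~Yau, hep-th/0604137.
\bibitem{AL} A.~Adams and J.~M.~Lapan, \emph{Computing the spectrum of a heterotic flux vacuum}, arXiv:0908.4294.
\bibitem{AEL} A.~Adams, M.~Ernebjerg and J.~M.~Lapan, \emph{Linear models for flux vacua}, hep-th/0611084.
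\bibitem{MMT} I.~V.~Melnikov, R.~Minasian and S.~Theisen, \emph{Heterotic flux backgrounds and their IIA duals}, arXiv:1206.1417.
\bibitem{IS} D.~Isra\"el and M.~Sarkis, arXiv:1509.05704 and arXiv:1606.08982.
\bibitem{IMMP} D.~Isra\"el, I.~V.~Melnikov, R.~Minasian and Y.~Proto, \emph{Topology change and heterotic flux vacua}, arXiv:2312.08923.
\bibitem{IMP} D.~Isra\"el, I.~V.~Melnikov and Y.~Proto, \emph{Phases of flux vacua and their quantum symmetries}, arXiv:2610.30865.
\bibitem{BTY} M.~Becker, L.-S.~Tseng and S.-T.~Yau, \emph{New heterotic non-K\"ahler geometries}, arXiv:0807.0827.
\bibitem{IP} D.~Isra\"el and Y.~Proto, \emph{A worldsheet approach to $\CN=1$ heterotic flux backgrounds}, arXiv:2302.01889.
\bibitem{BBDGS} K.~Becker, M.~Becker, K.~Dasgupta, P.~S.~Green and E.~Sharpe, hep-th/0310058.
\bibitem{GSW} M.~B.~Green, J.~H.~Schwarz and P.~C.~West, Nucl.\ Phys.\ B254 (1985) 327.
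\bibitem{AS} M.~Artebani and A.~Sarti, Math.\ Ann.\ 342 (2008) 903.
\bibitem{AB} M.~F.~Atiyah and R.~Bott, Ann.\ Math.\ 88 (1968) 451.
\bibitem{anom} E.~Witten, \emph{Global anomalies in string theory}, in \emph{Symposium on Anomalies, Geometry, Topology} (World Scientific, 1985); C.~Vafa, Nucl.\ Phys.\ B273 (1986) 592; D.~S.~Freed and C.~Vafa, Commun.\ Math.\ Phys.\ 110 (1987) 349.
\bibitem{DHVW} L.~Dixon, J.~A.~Harvey, C.~Vafa and E.~Witten, Nucl.\ Phys.\ B261 (1985) 678 and B274 (1986) 285.
\bibitem{INQ} L.~E.~Ib\'a\~nez, H.~P.~Nilles and F.~Quevedo, Phys.\ Lett.\ B187 (1987) 25.
\bibitem{GGNOW} F.~Gmeiner, S.~Groot Nibbelink, H.~P.~Nilles, M.~Olechowski and M.~G.~A.~Walter, \emph{Localized anomalies in heterotic orbifolds}, hep-th/0208146.
\bibitem{NSV} K.~S.~Narain, M.~H.~Sarmadi and C.~Vafa, Nucl.\ Phys.\ B288 (1987) 551.
\bibitem{blowup} S.~Groot Nibbelink, T.-W.~Ha and M.~Trapletti, arXiv:0707.1597; S.~Groot Nibbelink, D.~Klevers, F.~Pl\"oger, M.~Trapletti and P.~K.~S.~Vaudrevange, arXiv:0802.2809.
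\end{thebibliography}

\end{document}
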